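# THE MONODROMY REPRESENTATIONS OF COMPLEX POLYNOMIALS: A REALIZATION THEOREM

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f:\mathbb C^n\to\mathbb C$ be a polynomial with bifurcation set $B_f$ and generic fiber $F$. In each degree $q$ it has a monodromy representation
$$\rho(f)_q:\pi_1(\mathbb C\setminus B_f)\to \mathrm{Aut}\,\tilde H_q(F,\mathbb Z).$$
We determine which representations occur in this way.

Let $B=\{b_1,\dots,b_t\}\subset\mathbb C$ be non-empty, and let $\rho$ be a representation of $\pi_1(\mathbb C\setminus B)$ on a finitely generated abelian group $V$. We say that $f$ *realizes* $\rho$ in degree $q$ if $\rho$ and $\rho(f)_q$ are isomorphic as representations of $\pi_1(\mathbb C\setminus(B\cup B_f))$.

There are two necessary conditions. The first is topological. Choose a star of disjoint paths from the base point to the $b_i$, and let $m_1,\dots,m_t$ be the corresponding monodromy operators. Then there must be a decomposition
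$$V=V_1\oplus\dots\oplus V_t\quad\text{with}\quad (m_i-1)V\subset V_i. \tag{P}$$
Dimca and Némethi [DN] showed that this decomposition and the monodromy at infinity determine $\rho$.

The second condition is algebro-geometric. Call a rational local system *motivic* if, on a dense Zariski open subset of $\mathbb C$, it is the image of a map
$$H_k(Y_z,Z_z;\mathbb Q)\to H_k(Y'_z,Z'_z;\mathbb Q)$$
induced by a morphism between families of pairs of varieties over the $z$-line. The varieties may be singular and non-compact. All Gauss–Manin systems are motivic, and so are their summands cut out by algebraic correspondences, see (4.2).

Our main result says that these two conditions suffice, even over $\mathbb Z$.

**Theorem A.** *Assume that $V\otimes\mathbb Q$ has no non-zero quotient with trivial action. Then the following are equivalent.*

*(i) $\rho$ is realized by a polynomial.*

*(ii) $\rho$ is realized, in some degree $q$, by a cubic polynomial without critical points whose generic fiber is $(q-1)$-connected.*

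*(iii) $V$ has a decomposition* (P) *and $V\otimes\mathbb Q$ is motivic.*

We deduce this from Theorem (4.1), which has no assumption on $V$ and prescribes the subgroups $V_i$ as well as $\rho$.

Earlier work on these representations has mostly produced restrictions on them, see [Br], [DN], [NN], [DS] and, recently, [MM]. The closest realization result we know is local: Fernández de Bobadilla [Bo] obtains complements of analytic germs as Milnor fibers, with trivial monodromy. Like [Bo] and [DMSS], we use the Cayley trick, which replaces equations $h_j=0$ by the function $\sum y_jh_j$. That trick makes a Gauss–Manin system a subquotient of some $\rho(f)_q$, up to trivial factors. The problem is to obtain a given subquotient, with a given lattice and given torsion, as the *entire* homology group.

The formalism of Section 2 is that of exponential motives, due to Kontsevich–Soibelman [KS] and Fresán–Jossen [FJ]. Our use of determinants in (4.6) was suggested by the use of exterior powers in [FJ] to write motives as quotients of cohomology groups of pairs.

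In two cases the motivic condition is automatic, so the answer is a matter of linear algebra.

**Corollary B.** *Assume that $\rho$ has finite image, or that $V$ underlies a polarizable variation of Hodge structure of type $\{(-1,0),(0,-1)\}$ without invariants. Then $\rho$ is realized by a polynomial if and only if $V$ has a decomposition* (P).

In particular, (P) is the only restriction on the monodromy of a finite homology group.

We do not bound $n$ or $q$, and we do not control the homology of $F$ above degree $q$. Because of this higher homology, $B_f$ may be larger than $B$.

Varieties are quasi-projective over $\mathbb C$ and may be reducible. A *variety over the line* is a variety $Y$ with a regular function $g:Y\to\mathbb C$.

## 2. Picard data

**(2.1) Definition.** A *Picard datum* is a representation $V$ as above together with a decomposition (P). Morphisms preserve the action and the decomposition. Rational Picard data are defined in the same way.

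**(2.2)** Let $\mathcal D$ be the bounded derived category of algebraically constructible sheaves of abelian groups on $\mathbb C$. We call a complex *constant* if its cohomology sheaves are constant.

Given a star, perverse sheaves with singularities in $B$ are equivalent to diagrams
$$u_i:\Psi\to\Phi_i,\qquad v_i:\Phi_i\to\Psi\qquad(i=1,\dots,t)$$
with $m_i=1+v_iu_i$ invertible, see [GMV]. Here $\Psi$ is the generic stalk and $\Phi_i$ is the group of vanishing cycles at $b_i$. For such a sheaf $K$,
$$R\Gamma(K)=[\Psi\xrightarrow{u}\oplus\Phi_i],\qquad R\Gamma_c(K)=[\oplus\Phi_i\xrightarrow{v}\Psi],$$
in degrees $-1,0$ and $0,1$ respectively.

Thus Picard data are exactly the perverse sheaves with $R\Gamma_c=0$: take $\Phi_i=V_i$, $u_i=m_i-1$, and $v_i$ the inclusion. This description does not involve the star, and it lets us enlarge $B$ by points with $V_i=0$.

For any perverse $K$, let $\Pi K$ be the Picard datum with $V_i=\Phi_i$ and $m_i-1=u_i\circ\sum_jv_j$. The natural map $\Pi K\to K$ has constant kernel and cokernel. It is universal among maps from Picard data, so $\Pi$ is independent of choices. The functor $\Pi$ is exact. Hence
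$$\mathbf H_q(K)=\Pi({}^p\mathcal H^{-q}K)$$
is a homological functor from $\mathcal D$ to Picard data which vanishes on constant complexes. By the formula for $R\Gamma_c$, its underlying group is
$$H_c^{-q}(\{\mathrm{Re}\,z\le R\},K),\qquad R\gg0.$$

**(2.3)** For a variety over the line put $M(Y)=Rg_!\omega_Y$, where $\omega_Y$ is the dualizing complex. The compactly supported cohomology of $M(Y)$ on an open set $U$ is the homology of $g^{-1}(U)$. So $M$ is covariant, and it turns affine space bundles into isomorphisms. It satisfies Mayer–Vietoris for covers by closed subvarieties.

For $Z\subset Y$, let $M(Y,Z)$ be the cone of $M(Z)\to M(Y)$, and write $\mathbf H_q(Y,Z)$ for $\mathbf H_q(M(Y,Z))$. Its underlying group is
$$H_q(Y,\,Z\cup\{\mathrm{Re}\,g>R\}).$$

**(2.4) Lemma.** *For a polynomial $f$, the datum $\mathbf H_{q+1}(\mathbb C^n,f)$ is $\rho(f)_q$ with its decomposition into groups of vanishing cycles.*

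*Proof.* Let $K$ be the fiber of $M(\mathbb C^n)\to M(\mathbb C)=\mathbb Z[2]$. Then $R\Gamma_c(K)=0$. Since $R\Gamma_c$ of a perverse sheaf lies in two consecutive degrees, every ${}^p\mathcal H^jK$ has $R\Gamma_c=0$ and so is a Picard datum. For $j=-q-1$ we have $\Psi=\tilde H_q(F)$ and $\Phi_i=H_{q+1}(f^{-1}(\Delta_i),F)$, where $\Delta_i$ is a small disc around $b_i$ together with the path leading to it. The map $v_i$ is the boundary map. ∎

**(2.5)** *The Künneth formula.* Let $K*K'$ be the direct image with compact supports of $K\boxtimes K'$ under addition. Consider the compactly supported cohomology of $K\boxtimes K'$ on the two closed sets
$$\{\mathrm{Re}(z+z')\le 2R\}\ \supset\ \{\mathrm{Re}\,z\le R,\ \mathrm{Re}\,z'\le R\}.$$
Their difference is fibered in half-open strips on which the complex is constant, so restriction is an isomorphism. On underlying vector spaces we get
$$\mathbf H_*(K*K')_{\mathbb Q}=\mathbf H_*(K)_{\mathbb Q}\otimes\mathbf H_*(K')_{\mathbb Q},$$
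compatibly with associativity and symmetry.

## 3. Iterated cones are realized by cubic polynomials

**(3.1)** We need to form cones and linear combinations of algebraic maps. Let $\mathcal C$ be the category of varieties over the line. A presheaf of spaces on $\mathcal C$ is *finite* if it is built from representable presheaves by finite homotopy colimits. Let $\mathcal W$ be the Spanier–Whitehead category obtained from finite pointed presheaves by inverting the suspension.

The category $\mathcal W$ is triangulated, and every pair $(Y,Z)$ defines an object of it. The Thom–Sebastiani product $(Y\times Y',g+g')$ extends to a symmetric tensor product on $\mathcal W$. The functor $M$ extends to an exact symmetric tensor functor $\mathcal W\to(\mathcal D,*)$. We write $\mathbf H_q(E)$ for $\mathbf H_q(M(E))$.

**(3.2) Lemma.** *Let $\varphi$ be a morphism of $\mathcal W$. There are closed subvarieties $Y\subset Y'\subsetneq A=\mathbb C\times\mathbb C^N$ such that a shift of $M(\varphi)$ is isomorphic to $M(A,Y)\to M(A,Y')$.*

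*Proof.* We first recall why a finite presheaf on any category is the homotopy colimit of a diagram of representables indexed by a finite poset. Model presheaves by simplicial sets over the nerve of the category [L, 5.1.1.1]. A finite simplicial set has a fibrant replacement which is a filtered union of finite anodyne extensions. So maps between finite objects, and their homotopy pushouts, are represented by finite simplicial sets. Finally, a finite simplicial set receives a cofinal map from a finite poset [L, 4.2.3.15–16].

After suspension, $\varphi$ comes from a map $X\to X'$ of finite pointed presheaves. These are also finite as unpointed presheaves, since the final presheaf is represented by the line. Regard the map as a finite presheaf on $\mathcal C\times\{0<1\}$. By the first paragraph, it is the homotopy colimit of a natural transformation of diagrams on a finite poset $I_0$. Thus we have a diagram $(Y_p)$ on $I=I_0\times\{0<1\}$ with homotopy colimit $X'$, whose restriction to $I_0\times\{0\}$ has homotopy colimit $X$.

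We replace the $Y_p$ inductively by affine varieties $\tilde Y_p$ which are affine space bundles over them. Suppose this is done for $p<r$, and let $L_r$ be the colimit of these $\tilde Y_p$. It is obtained by repeatedly gluing affine varieties along closed subvarieties, so it is an affine variety. It maps to $Y_r$.

Choose an affine torsor $T_r\to Y_r$ under a vector bundle [J]. Since $L_r$ is affine, its map to $Y_r$ lifts to $T_r$. Choose a closed embedding $L_r\subset\mathbb C^{N_r}$ and put $\tilde Y_r=T_r\times\mathbb C^{N_r}$. Then $L_r\to\tilde Y_r$ is a closed embedding, and the induction continues.

Let $Y\subset Y'$ be the colimits of the $\tilde Y_p$ over $I_0\times\{0\}$ and over $I$. By Mayer–Vietoris, $M(Y)\to M(Y')$ is $M(X)\to M(X')$. Embed $Y'$ in $A$ over the line. Since $M(A)=M(\mathbb C)$, the complexes $M(A,Y)$ and $M(A,Y')$ are the reduced complexes of $X$ and $X'$, shifted by one. ∎

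The Cayley trick computes cohomology with compact supports, whereas (3.2) concerns the homology of singular varieties. To pass from one to the other we use affine modifications, in the sense of [KZ].

**(3.3) Proposition.** *For every $E\in\mathcal W$ there are a smooth affine variety $X$ with a submersion $G:X\to\mathbb C$, a cubic polynomial $f$ without critical points and with simply connected generic fiber, and integers $a,a'$ such that*
$$\mathbf H_j(E)\cong\mathbf H_{j+a}(X,G)\cong\mathbf H_{j+a'}(\mathbb C^n,f)\quad\text{for all }j.$$
*The integers $a,a'$ can be taken arbitrarily large.*

*Proof.* Apply (3.2) to the identity of $E$ and resolve the resulting pair. We get a smooth irreducible $Y$ over the line and a simple normal crossing divisor $D=D_1\cup\dots\cup D_k$ such that, up to shifts,
$$M(E)\cong M(Y,D)\cong Rg_!Rj_*\mathbb Z,\qquad j:Y\setminus D\to Y.$$
We include at least one empty divisor among the $D_i$. Let $h_i$ be the canonical section of $\mathcal O(D_i)$, and set
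$$X=\{(y,s,w):\ s_i\in\mathbb C,\ w_i\in\mathcal O(D_i)_y,\ s_iw_i=h_i(y)\},\qquad G=g(y)+\sum s_i.$$
Then $X$ is smooth. An empty $D_i$ contributes a factor $\mathbb C^*$ with coordinate $s_i$, so $G$ is a submersion.

Let $\mu:X\to Y\times\mathbb C^k$ be the projection to $(y,s)$. By base change $R\mu_!\mathbb Z=K_1\otimes\dots\otimes K_k$, where $K_i$ is the direct image with compact supports for the single equation $s_iw_i=h_i$. Let $C_i$ be the cone of the trace map $K_i\to\mathbb Z$. It is supported on $s_i=0$, and it equals $\mathbb Z$ on the part of this hyperplane where $h_i\ne0$.

Its costalks along $s_i=h_i=0$ vanish. Indeed, they compute the reduced homology of the preimage of a small polydisc, and the set $\{|s_i|<\epsilon,\ |s_iw_i|<\epsilon\}$ is contractible. Hence $C_i$ is the complex $Rj_{i*}\mathbb Z$ on $s_i=0$, where $j_i$ is the inclusion of $\{h_i\neq0\}$. Since $D$ has normal crossings, $\bigotimes C_i$ is $Rj_*\mathbb Z$ placed on $Y\times\{0\}$.

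Now replace the factors $K_i$ by $C_i[-1]$, one at a time. The cone at the $i$-th step is pulled back along the map which forgets $s_i$. Taking $G$ as a coordinate in place of $s_i$, we see that $RG_!$ of this cone is constant. Therefore
$$\mathbf H_{j+k}(X,G)\cong\mathbf H_j(Y,D).$$
Adding empty divisors makes the shift as large as we wish. Replacing $X$ by a torsor as in [J], we may assume that it is affine.

Embed $X$ in some $\mathbb C^m$, in codimension at least two, so that $G=x_1$. After adding monomials as new coordinates, $X$ is the zero set of polynomials $Q_1,\dots,Q_r$ of maximal degree two. Put
$$f(x,y)=x_1+\sum_{l=1}^r y_lQ_l(x).$$
A critical point of $f$ would have $x\in X$ and would be critical for $G$. So there are none.

On the closed set $X\times\mathbb C^r$ the function $f$ equals $G$. Its complement is an affine space bundle over $(\mathbb C^m\setminus X)\times\mathbb C$ by means of $(x,f)$. Thus $Rf_!\mathbb Z\to RG_!\mathbb Z[-2r]$ has a constant cone, which gives the second isomorphism.

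Finally, outside a subset of codimension at least two, the smooth fiber $F$ is an affine space bundle over $\mathbb C^m\setminus X$. So $F$ is simply connected. ∎

## 4. Every motivic Picard datum comes from a polynomial

Call a rational Picard datum *motivic* if it is the image of a map $\mathbf H_k(Y,Z)_{\mathbb Q}\to\mathbf H_k(Y',Z')_{\mathbb Q}$ induced by a morphism of pairs over the line. Theorem A will follow from the next result.

**Theorem (4.1).** *For a Picard datum $V$ the following are equivalent.*

*(i) $V$ is $\tilde H_q(F,\mathbb Z)$, with its monodromy and its groups of vanishing cycles, for some polynomial $f$ and some $q$.*

*(ii) The same holds with $f$ cubic and without critical points, and with $F$ $(q-1)$-connected.*

*(iii) $V\otimes\mathbb Q$ is a motivic Picard datum.*

**(4.2) Remarks.** (a) By (3.2), the image of the map induced by any morphism of $\mathcal W$ is motivic. This holds both for Picard data and for local systems. By the long exact sequence of the cone, kernels and cokernels are motivic too.

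(b) The image of an algebraic correspondence between smooth projective families over an open set $U\subset\mathbb C$ is a motivic local system. Indeed, after a Tate twist the correspondence is a morphism of effective rational étale motives over $U$ [CD]. It is therefore represented by a map of complexes of presheaves, which is a filtered colimit of rationalized morphisms $E_i\to E_i'$ of $\mathcal W$. Betti realization [Ay] commutes with this colimit. As the ranks are finite, the image is that of $E_i\to E'_j$ for suitable $j\ge i$. We do not use this remark below.

(c) By (3.3), it suffices to find $E\in\mathcal W$ whose lowest homology is $V$. A cone realizes a cokernel in its lowest degree. So we first present $V\otimes\mathbb Q$ as such a cokernel, in (4.3)–(4.7). We then correct the lattice and the torsion, in (4.8).

**(4.3)** Let $\mathcal T$ be the Verdier quotient of $\mathcal W$ by the objects with $\mathbf H_*(E)_{\mathbb Q}=0$. It is $\mathbb Q$-linear and has the same objects as $\mathcal W$. By (2.5) it inherits the tensor product. Every morphism of $\mathcal T$ is a morphism of $\mathcal W$ composed with an isomorphism, so (4.2)(a) also holds in $\mathcal T$ for Picard data.

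We use the following terms in $\mathcal T$.

- $E$ is *connective* if $\mathbf H_j(E)_{\mathbb Q}=0$ for $j<0$. We then write $H(E)=\mathbf H_0(E)_{\mathbb Q}$.
- A *twist* is a connective $\Lambda$ such that $M(\Lambda)$ is supported at $0$ and $H(\Lambda)$ has dimension one.
- A connective $E$ is *paired* if there are a connective $E^*$, a twist $\Lambda$, and a morphism $E\otimes E^*\to\Lambda$ inducing a perfect pairing between $H(E)$ and $H(E^*)$.

Tensor products of connective objects are connective, and products of twists are twists. If $E$ is connective and $\Lambda$ is a twist, then $H(E\otimes\Lambda)\cong H(E)$ as Picard data, naturally in $E$. If $E$ is paired, so is $E\otimes\Lambda$. If $E_1$ and $E_2$ are paired, so is $E_1\oplus E_2$, with dual $(E_1^*\otimes\Lambda_2)\oplus(E_2^*\otimes\Lambda_1)$ and twist $\Lambda_1\otimes\Lambda_2$.

Let $Z\subset Y$ be closed with $Y\setminus Z$ smooth. Resolution of singularities provides a *good model* of $(Y,Z)$. This is a smooth $\bar Y$, projective over the line, with a simple normal crossing divisor $D_0\cup D_\infty$ whose complement is $Y\setminus Z$. The two parts have no common component, and $\bar Y\setminus D_\infty$ maps properly to $Y$. By excision,
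$$(\bar Y\setminus D_\infty,\ D_0\setminus D_\infty)\to(Y,Z)$$
induces an isomorphism on $M$.

The next statement is Beilinson's basic lemma [Be, 3.3]. We recall its proof.

**(4.4) Lemma.** *Let $Y$ be an affine variety over the line with $\dim Y\le d$. Every closed subset of dimension $<d$ lies in a closed $Z$ of dimension $<d$ such that $Y\setminus Z$ is smooth of pure dimension $d$ (or empty) and $\mathbf H_j(Y,Z)_{\mathbb Q}=0$ for $j\ne d$.*

*Proof.* Enlarge the given subset to $Z_1$, so that $Y\setminus Z_1$ is smooth, affine and of pure dimension $d$. Embed $Y$ in $\mathbb C\times\mathbb C^N\subset\mathbb C\times\mathbb P^N$, and let $\iota$ be the inclusion of $Y$ in the last space. Let $Z$ be the union of $Z_1$ and the section of $Y$ by $\mathbb C\times L$, where $L$ is a generic hyperplane. Let $K$ be $\mathbb Q_{Y\setminus Z}[d]$ extended by zero to $Y$. Both $K$ and $R\iota_*K$ are perverse.

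Since $g$ is affine, Artin's theorem puts $Rg_*K$ in perverse degrees $\le0$. By transversality, $R\iota_*K$ vanishes along $\mathbb C\times L$. So $Rg_*K$ is also a direct image with compact supports from the affine variety $\mathbb C\times(\mathbb P^N\setminus L)$, and it lies in perverse degrees $\ge0$. Its Verdier dual $M(Y,Z)_{\mathbb Q}[-d]$ is therefore perverse. ∎

**(4.5) Lemma.** *For $(Y,Z)$ as in (4.4), the object $(Y,Z)[-d]$ is paired.*

*Proof.* Pass to a good model. Treating its components separately, we may assume that $\bar Y$ is connected. Consider $Y_1=\bar Y\setminus D_\infty$ with the function $g$, and $Y_2=\bar Y\setminus D_0$ with the function $-g$. The diagonal $\Delta\cong Y\setminus Z$ is closed in $Y_1\times Y_2$, and it misses $D_0\times Y_2$ and $Y_1\times D_\infty$. So there is a morphism
$$(Y_1,D_0)[-d]\otimes(Y_2,D_\infty)[-d]\to\Lambda:=(Y_1\times Y_2,\ Y_1\times Y_2\setminus\Delta)[-2d].$$
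The function vanishes on $\Delta$. By the Thom isomorphism, $\Lambda$ is a twist.

Represent a class of the first factor by a chain in $\{\mathrm{Re}\,g>-R\}$ with boundary in $D_0\cup\{\mathrm{Re}\,g>3R\}$. Represent a class of the second by a chain in $\{\mathrm{Re}\,g<R\}$ with boundary in $D_\infty\cup\{\mathrm{Re}\,g<-3R\}$. Their product represents the class given by (2.5), so the pairing is their intersection number.

Take the preimage in $\bar Y$ of a large square, and remove a tubular neighborhood of $D_0\cup D_\infty$. Divide the boundary of this compact manifold into two parts. One lies along $D_0$ and over the right half of the boundary of the square. The other lies along $D_\infty$ and over the left half. Outside a bounded set, $g$ is a locally trivial fibration compatible with the divisors. Hence the homology groups relative to these two parts are those of our two factors. Poincaré–Lefschetz duality now shows that the second factor is connective and that the pairing is perfect. ∎

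The key step is that Cramer's rule writes a kernel as the image of a geometric map.

**(4.6) Lemma.** *Let $\varphi:P\to E$ be a morphism of $\mathcal T$, with $P$ connective and $E$ paired. There are a twist $\Lambda$, a connective $P'$ and a morphism $\kappa:P'\to P\otimes\Lambda$ such that*
$$H(P')\to H(P\otimes\Lambda)\to H(E\otimes\Lambda)$$
*is exact.*

*Proof.* Let $E\otimes E^*\to\Lambda_0$ be the pairing, and let $r$ be the rank of $H(\varphi)$. Put
$$P'=P^{\otimes(r+1)}\otimes(E^*)^{\otimes r},\qquad\Lambda=\Lambda_0^{\otimes r}.$$
To define $\kappa$, antisymmetrize the factors $P$, apply $\varphi$ to the last $r$ of them, and pair these with the factors $E^*$. By (2.5), on underlying vector spaces,
$$\kappa(x_0\otimes\dots\otimes x_r\otimes\xi_1\otimes\dots\otimes\xi_r)=\sum_{\sigma}\mathrm{sgn}(\sigma)\,x_{\sigma(0)}\prod_{i=1}^r\langle\varphi x_{\sigma(i)},\xi_i\rangle.$$
This vector is killed by $\varphi$, because $\bigwedge^{r+1}H(\varphi)=0$. Conversely, choose $x_i$ and $\xi_j$ with $\langle\varphi x_i,\xi_j\rangle=\delta_{ij}$ for $1\le i,j\le r$. Then the formula returns $x_0$ for every $x_0$ in the kernel. ∎

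**(4.7) Proposition.** *Every motivic rational Picard datum is $H(E)$ for a connective $E$.*

*Proof.* By (3.2), the datum is the image of $\mathbf H_k(Y)_{\mathbb Q}\to\mathbf H_k(Y')_{\mathbb Q}$ for a closed embedding $Y\subset Y'$ of affine varieties. Apply (4.4) by descending induction on the dimension, first to $Y$ and then to $Y'$. We get filtrations by closed subsets $Y^d\subset Y'^d$ of dimension $\le d$ such that
$$E_d=(Y^d,Y^{d-1})[-d],\qquad E'_d=(Y'^d,Y'^{d-1})[-d]$$
have rational homology only in degree $0$. These objects are paired, by (4.5).

As for cellular homology, the complexes $H(E_\bullet)$ and $H(E'_\bullet)$ compute $\mathbf H_*(Y)_{\mathbb Q}$ and $\mathbf H_*(Y')_{\mathbb Q}$. Consider the morphisms
$$\alpha:E_k\to E_{k-1},\qquad\varphi:E_k\to E'_k,\qquad\beta:E'_{k+1}\to E'_k.$$
Our datum is the image of $\ker H(\alpha)$ in $\mathrm{coker}\,H(\beta)$.

Tensoring all objects by a twist does not change this image, so we omit twists from the notation. By (4.6) there is $\kappa:P\to E_k$ with $P$ connective and with image $\ker H(\alpha)$. Apply (4.6) again, to
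$$(\varphi\kappa,\beta):P\oplus E'_{k+1}\to E'_k,$$
and project to the summand $P$. We get a morphism $P'\to P$ of connective objects whose image is the kernel of $H(P)\to\mathrm{coker}\,H(\beta)$. Its cone is the required $E$. ∎

We now return to $\mathcal W$ and to integral coefficients.

**(4.8) Lemma.** *Let $A$ be a Picard datum with finite underlying group.*

*(i) There is $K\in\mathcal W$ with $\mathbf H_j(K)=0$ for $j<0$ and $\mathbf H_0(K)=A$.*

*(ii) Let $E\in\mathcal W$ have $\mathbf H_j(E)=0$ for $j<q$, and let $\pi:\mathbf H_q(E)\to A$ be surjective. There is $E'\in\mathcal W$ with $\mathbf H_j(E')=0$ for $j<q$ and $\mathbf H_q(E')=\ker\pi$. It can be chosen with the same rational homology as $E$ up to any given degree.*

*Proof.* Write $A=\oplus A_i$. Let $P$ be the perverse sheaf with $\Phi_i=A_i$ and $\Psi=\oplus A_i$, where $u_i$ is the projection and $v_i(x)=((m_j-1)x)_j$. There is a map $A\to P$ which is the identity on each $\Phi_i$, so $\Pi P=A$. By (2.2), $R\Gamma(P)=0$. Since the $u_i$ are surjective, $P=\mathcal A[1]$ for a constructible sheaf $\mathcal A$ with finite stalks. By the Riemann existence theorem, $\mathcal A$ is an étale sheaf.

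Take $q\ge3$ and put $p=q-1$. Let $\mathcal K=K(\mathcal A,p)$ be the simplicial Eilenberg–MacLane sheaf. Its terms are constructible sheaves of finite sets. The usual induction on coskeleta [SGA4, V.7] gives a simplicial scheme $C_\bullet$, with terms étale and of finite type over the line, and a map $C_\bullet\to\mathcal K$ which is a trivial Kan fibration on every stalk.

Fix $N\gg q$. Let $K\in\mathcal W$ be the homotopy colimit of $C_0,\dots,C_N$ along the face maps. In degrees $j<N$, the homology sheaves of $M(K)[-2]$ are those of $K(\mathcal A,p)$. They are
$$\mathbb Z\ \ (j=0),\qquad 0\ \ (0<j<p),\qquad\mathcal A\ \ (j=p),\qquad 0\ \ (j=p+1),$$
and they have finite stalks for $0<j<N$. The sheaf in degree $j$ contributes only to $\mathbf H_{j+1}$ and $\mathbf H_{j+2}$. Moreover $\mathbb Z$ is constant and $\mathcal A[p+2]=P[q]$. Therefore
$$\mathbf H_j(K)=0\ \ (j<q),\qquad\mathbf H_q(K)=A,\qquad\mathbf H_{q+1}(K)=0, \tag{$*$}$$
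and $\mathbf H_j(K)$ is finite for $j\le N$. A shift of $K$ proves (i).

For (ii), by (3.3) we may assume that $E$ is a smooth $X$ with a submersion $G$, and that $q\ge3$. Since $R\Gamma(P)=0$, a constant complex has no non-zero morphism to any shift of $P$. The perverse cohomology sheaves of $M(X)$ in degrees $>-q$ are constant. Hence
$$\mathrm{Hom}(\mathbf H_q(X),P)=\mathrm{Hom}(M(X),P[q])=H^p(X,G^*\mathcal A).$$
The last equality is adjunction for the smooth map $G$. So $\pi$ defines a class $c\in H^p(X,G^*\mathcal A)$.

By Artin's comparison theorem and Verdier's hypercovering theorem [SGA4, XVI.4 and V.7], $c$ is represented by a map $X'_\bullet\to G^*\mathcal K$ from an étale hypercovering of $X$ with terms of finite type. Apply the induction on coskeleta to the simplicial sheaf $X'_\bullet\times_{G^*\mathcal K}G^*C_\bullet$, whose stalks are contractible. We get a hypercovering $X_\bullet$ of finite type and a map $X_\bullet\to C_\bullet$ over the line which represents $c$.

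Truncate at level $N$. This gives a morphism $X^{(N)}\to K$ in $\mathcal W$. We have $\mathbf H_j(X^{(N)})=\mathbf H_j(X)$ for $j<N$, and the map in degree $q$ is $\pi$. Let $E'$ be the fiber of this morphism. The long exact sequence and $(*)$ prove (ii). ∎

**(4.9) Proof of Theorem (4.1).** Clearly (ii) implies (i). By (2.4), (i) implies (iii).

Assume (iii). By (4.7), there is $E\in\mathcal W$ with $\mathbf H_0(E)_{\mathbb Q}=V\otimes\mathbb Q$ and with finite homology in negative degrees. Apply (4.8)(ii) to the identity of the lowest non-zero group in a negative degree, and repeat. After finitely many steps, $\mathbf H_j(E)=0$ for $j<0$, and $L=\mathbf H_0(E)$ still satisfies $L\otimes\mathbb Q\cong V\otimes\mathbb Q$.

A suitable multiple of this isomorphism comes from a morphism $V\to L$ with finite kernel and cokernel. Let $e>0$ annihilate the torsion of $V$. Then
$$V\to L\oplus V/eV$$
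is injective with finite cokernel $A$. By (4.8)(i), the target is $\mathbf H_0$ of an object with no homology in negative degrees. By (4.8)(ii), applied to the projection onto $A$, the same is true of $V$.

Now (3.3) and (2.4) give a cubic polynomial without critical points such that $\tilde H_j(F)=0$ for $j<q$ and $\tilde H_q(F)=V$ as a Picard datum. Since $F$ is simply connected, it is $(q-1)$-connected. ∎

**(4.10) Proof of Theorem A.** Clearly (ii) implies (i).

Assume (i). The local system $\tilde H_q(f^{-1}(z),\mathbb Q)=H_{q+1}(\mathbb C^n,f^{-1}(z);\mathbb Q)$ is motivic. After a small isotopy, extend the star to $B\cup B_f$. Then (2.4) gives a decomposition indexed by $B\cup B_f$. The points outside $B$ have trivial monodromy, and we obtain (P) by adding their summands to $V_1$. This proves (iii).

Assume (iii). The hypothesis on trivial quotients says that the spaces $(m_i-1)V_{\mathbb Q}$ span $V_{\mathbb Q}$. Hence $V_i\otimes\mathbb Q=(m_i-1)V_{\mathbb Q}$. So over $\mathbb Q$ the maps $u_i$ are surjective and the maps $v_i$ are injective. This means that the Picard datum $V_{\mathbb Q}$ is the intermediate extension of its local system. By (4.1), it remains to show that this datum is motivic.

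By (3.2), over a dense open set $j:U\to\mathbb C$ the local system is the image of
$$\mathcal V_1=H_k(A_z,Y_z;\mathbb Q)\to\mathcal V_2=H_k(A_z,Y'_z;\mathbb Q).$$
Shrink $U$ so that $M(A,Y)$ and $M(A,Y')$ have locally constant cohomology on it.

Take a good model of the restricted pair $(A_U,Y'_U)$. The fibers over $\mathbb C\setminus U$ lie in $D_\infty$. Transfer their components to $D_0$, and let $S$ be the resulting pair $(\bar Y\setminus D_\infty,D_0\setminus D_\infty)$. Over $U$ nothing has changed.

The dual of $M(S)$ is the direct image of a complex on $\bar Y$ which vanishes along $D_0$, because the divisor has normal crossings. By proper base change, this dual has zero stalks outside $U$. Thus $M(S)=Rj_*j^*M(S)$.

The diagram
$$(A_U,Y_U)\to(A_U,Y'_U)\xleftarrow{\ \sim\ }S_U\to S$$
is a morphism of $\mathcal T$. On ${}^p\mathcal H^{-k-1}$ it induces the natural map $j_!\mathcal V_1[1]\to Rj_*\mathcal V_2[1]$. The functors $j_!$ and $Rj_*$ are exact on perverse sheaves, so the image of this map is the intermediate extension $V_{\mathbb Q}$. Since $\Pi$ is exact and $\Pi V_{\mathbb Q}=V_{\mathbb Q}$, the datum is motivic. ∎

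**(4.11) Proof of Corollary B.** The necessity of (P) was shown in (4.10), with no assumption on $V$.

A variation of Hodge structure as in the statement is $H_1$ of an abelian scheme over $\mathbb C\setminus B$. So it is motivic and rationally semisimple, and Theorem A applies.

Suppose that $\rho$ has finite image, and fix a decomposition (P). Choose a finite map from a smooth curve $Y$ to the line, unramified outside $B$, whose rational permutation representation has $V_{\mathbb Q}$ as a direct summand. Take $Y$ to be a disjoint union of copies of a Galois covering. Then the projector $\epsilon$ onto $V_{\mathbb Q}$ is a matrix of rational combinations of deck transformations, so it is a morphism of $\mathcal T$.

Let $Z$ be the preimage of $B$, and let $j$ be the inclusion of $\mathbb C\setminus B$. The summand of $M(Y,Z)_{\mathbb Q}[-1]$ defined by $\epsilon$ is $Rj_*V_{\mathbb Q}[1]$. It has $\Phi_i=V_{\mathbb Q}$ and $v_i=\mathrm{id}$. Our datum is the subobject with $\Phi_i=V_i\otimes\mathbb Q$, that is, the kernel of the map to the skyscraper sheaves $(V/V_i)\otimes\mathbb Q$ at the $b_i$.

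This map factors through the boundary map to $M(Z)$, which is the projection onto the spaces $\mathrm{coker}(m_i-1)$. All linear maps between rational skyscraper sheaves come from $\mathcal T$. Together with $1-\epsilon$, this exhibits our datum as the kernel of a map induced by a morphism of $\mathcal T$. It is motivic by (4.2)(a), and (4.1) applies. ∎

## 5. Three examples

**(5.1) Example** (two transvections)

Let $t=2$, $V=\mathbb Z\oplus\mathbb Z$ and
$$m_1=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad m_2=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad ab\ne0.$$
Condition (P) holds. By Corollary B, the reduction of this representation modulo any $N\ge2$ is realized by a polynomial, for all $a$ and $b$. Compare [DN, Example 4.1], which gives a polynomial with non-trivial monodromy on $H_1(F)=\mathbb Z/3$.

Over $\mathbb Z$, *the representation is realized if and only if $-4\le ab\le-1$.* Indeed, $m_2m_1$ has trace $2+ab$, and it must be quasi-unipotent by the monodromy theorem.

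Conversely, the rational representation depends only on $ab$. For $ab=-k$ with $k=1,2,3,4$, it is that of the elliptic surface with fibers $I_k$, $I_1$ at $b_1$, $b_2$ and with fiber $II^*$, $III^*$, $IV^*$, $I_1^*$ respectively at infinity [MP]. So Theorem A applies.

**(5.2) Example** (a thin monodromy group)

The mirror quintic family gives an irreducible motivic local system of rank four on $\mathbb C\setminus\{0,1\}$. Its monodromy $m_1$ at $0$ is a single unipotent Jordan block. Its monodromy at $1$ is a transvection $m_2(x)=x+\lambda(x)\delta$, with $\lambda$ and $\delta$ integral.

The group $V=\mathbb Z[m_1]\delta$ is stable under both operators. By irreducibility it has rank four, and
$$V=(m_1-1)V\oplus\mathbb Z\delta.$$
So there is a cubic polynomial without critical points whose first non-zero reduced homology group is $\mathbb Z^4$ with this monodromy. By Brav and Thomas [BT], the monodromy group is $\mathbb Z*\mathbb Z/5$. It is Zariski dense in $Sp_4$ and is not arithmetic.

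**(5.3) Example** (when (P) fails)

Let $m_1$ and $m_2$ be the simple reflections of the root system $A_2$. The root lattice is realized by $x^3-3x$. In the weight lattice, the summands $V_i$ would have to be generated by the simple roots, which span a subgroup of index three. So no polynomial in any number of variables realizes the weight lattice.

Over $\mathbb Q$, the failure of (P) costs only a trivial subrepresentation. Let $\mathcal V$ be any motivic local system without invariants or coinvariants, and let $K$ be its intermediate extension. The argument in (4.10) shows that $\Pi K$ is motivic. Being the image of a map of integral Picard data tensored with $\mathbb Q$, it has an integral form, to which (4.1) applies. The map $\Pi K\to K$ is surjective with constant kernel. Hence there is a cubic polynomial with
$$\tilde H_q(F,\mathbb Q)\,/\,\tilde H_q(F,\mathbb Q)^{inv}\cong\mathcal V.$$

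## REFERENCES

[Ay] J. Ayoub: Note sur les opérations de Grothendieck et la réalisation de Betti, J. Inst. Math. Jussieu 9 (2010), 225–263.

[Be] A. Beilinson: On the derived category of perverse sheaves, Lecture Notes in Math. 1289, Springer, 1987, 27–41.

[Bo] J. Fernández de Bobadilla: On homotopy types of complements of analytic sets and Milnor fibres, arXiv:0907.2176.

[Br] S. A. Broughton: Milnor numbers and the topology of polynomial hypersurfaces, Invent. Math. 92 (1988), 217–241.

[BT] C. Brav and H. Thomas: Thin monodromy in Sp(4), Compositio Math. 150 (2014), 333–343.

[CD] D.-C. Cisinski and F. Déglise: Triangulated Categories of Mixed Motives, Springer, 2019.

[DMSS] A. Dimca, F. Maaref, C. Sabbah and M. Saito: Dwork cohomology and algebraic D-modules, Math. Ann. 318 (2000), 107–125.

[DN] A. Dimca and A. Némethi: On the monodromy of complex polynomials, Duke Math. J. 108 (2001), 199–209. Numbering as in math/9912072.

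[DS] A. Dimca and M. Saito: Monodromy at infinity and the weights of cohomology, Compositio Math. 138 (2003), 55–71.

[FJ] J. Fresán and P. Jossen: Exponential Motives, book manuscript.

[GMV] S. Gelfand, R. MacPherson and K. Vilonen: Perverse sheaves and quivers, Duke Math. J. 83 (1996), 621–643.

[J] J.-P. Jouanolou: Une suite exacte de Mayer–Vietoris en K-théorie algébrique, Lecture Notes in Math. 341, Springer, 1973, 293–316.

[KS] M. Kontsevich and Y. Soibelman: Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson–Thomas invariants, Commun. Number Theory Phys. 5 (2011), 231–352.

[KZ] S. Kaliman and M. Zaidenberg: Affine modifications and affine hypersurfaces with a very transitive automorphism group, Transform. Groups 4 (1999), 53–95.

[L] J. Lurie: Higher Topos Theory, Annals of Math. Studies 170, Princeton, 2009.

[MM] L. Maxim and J. Messina: On the topology of fibers of complex polynomial maps, arXiv:2608.04320; On the Hodge theory of fibers of complex polynomial maps, arXiv:2611.36806.

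[MP] R. Miranda and U. Persson: On extremal rational elliptic surfaces, Math. Z. 193 (1986), 537–558.

[NN] W. Neumann and P. Norbury: Vanishing cycles and monodromy of complex polynomials, Duke Math. J. 101 (2000), 487–497.

[SGA4] M. Artin, A. Grothendieck and J.-L. Verdier: Théorie des topos et cohomologie étale des schémas, Lecture Notes in Math. 269, 270, 305, Springer, 1972–73.
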